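# Factoriality of finitely correlated states by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohno proved that a C\*-finitely correlated state on a spin chain is a factor state if and only if it is strongly clustering, and gave two equivalent conditions on the transfer operator. We give a short, self-contained proof of the whole theorem. The hard implication, that clustering implies factoriality, follows from a dimension count: if the auxiliary space has dimension $r$, then the centre of the GNS von Neumann algebra has dimension at most $r^2$. This step uses no correlation estimate, no spectral theory and no positivity of the generating map.

## 1. The theorem

Let $\mathfrak B=\bigotimes_{\mathbb Z}M_d$, let $\gamma$ be the right shift, and let $\mathfrak B_\Lambda$ be the algebra of the sites in $\Lambda$. An element is *local* if it lies in $\mathfrak B_\Lambda$ for a finite $\Lambda$. A $\gamma$-invariant state $\phi$ is *strongly clustering* for $\gamma$ if
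$$\lim_{k\to\infty}\phi(A\gamma^k(B))=\phi(A)\phi(B)\qquad(A,B\in\mathfrak B).$$
It suffices to check this for local $A,B$.

A *generating triple* $(\mathfrak C,E,\rho)$ consists of a finite-dimensional C\*-algebra $\mathfrak C$, a unital completely positive map $E:M_d\otimes\mathfrak C\to\mathfrak C$, and a faithful state $\rho$ on $\mathfrak C$ with $\rho\circ T=\rho$. Here $T=E(1\otimes\cdot\,)$ is the transfer operator. Section 5 comments on these conventions.

For $A\in M_d$ put $E_A=E(A\otimes\cdot\,)$. For an interval $\Lambda$ of $n$ sites, define a linear map $\mathfrak B_\Lambda\to\operatorname{End}(\mathfrak C)$, $A\mapsto E_A$, by
$$E_{A_1\otimes\cdots\otimes A_n}=E_{A_1}\cdots E_{A_n}.$$
This map depends on $\Lambda$, which will always be specified. The *C\*-finitely correlated state* generated by the triple [4] is the $\gamma$-invariant state given, for every finite interval $\Lambda$, by
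$$\phi(A)=\rho(E_A1)\qquad(A\in\mathfrak B_\Lambda).\tag{1}$$

The smallest subspace containing $1$ and invariant under all $E_A$ is
$$\mathfrak C_0=\bigcup_{n\ge1}\{E_B1:B\in\mathfrak B_{[1,n]}\}.$$
The union is increasing because $T1=1$. As in [7], the triple is called *minimal* if $\mathfrak C_0$ generates $\mathfrak C$ as an algebra.

Let $L$ be the span of the eigenvectors of $T$ with eigenvalues of modulus one. For a minimal triple, $L$ is a unital \*-subalgebra of the centre of $\mathfrak C$, and $T^M|_L=\mathrm{id}$ for some $M\ge1$. We reprove this in Lemma 2. Fix such an $M$, and let $\Pi$ be the set of minimal projections of $L$. For $Q\in\Pi$ put
$$\phi_Q(A)=\frac{\rho(E_AQ)}{\rho(Q)}\qquad(A\in\mathfrak B_{[1,n]},\ M\mid n).$$
Since $T^MQ=Q$ and $\rho\circ T=\rho$, this defines a $\gamma^M$-invariant state on $\mathfrak B$. Since $\sum_QQ=1$,
$$\phi=\sum_{Q\in\Pi}\rho(Q)\phi_Q.\tag{2}$$

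Let $(\mathcal H,\pi,\xi)$ be the GNS representation of $\phi$, let $\mathcal N=\pi(\mathfrak B)''$, and let $Z$ be the centre of $\mathcal N$. We suppress $\pi$ and write $\phi(x)=\langle\xi,x\xi\rangle$ for $x\in\mathcal N$.

**Theorem (Ohno [7, Theorem 2.3]).** *Let $\phi$ be generated by a minimal triple. The following are equivalent.*

- (i) *$\mathcal N$ is a factor.*
- (ii) *$\phi$ is strongly clustering for $\gamma$.*
- (iii) *$L\cap\mathfrak C_0=\mathbb C1$.*
- (iv) *The states $\phi_Q$, $Q\in\Pi$, are all equal.*

## 2. Previous work and what is new

Fannes, Nachtergaele and Werner [4, 5] introduced these states and established the structure of $L$ and the periodic decomposition (2). The implication (i)⇒(ii) is classical and holds for every invariant state. The main difficulty is (ii)⇒(i).

Ohno's proof of that implication identifies $Z$ with the algebra at infinity and approximates a central element by a bounded sequence of observables supported far away on both sides. It then replaces their right-hand parts by observables of a fixed length, bounds the resulting left-hand coefficients, and applies uniform convergence of powers of $T$. The other implications use the periodic decomposition and the disjointness of distinct ergodic states.

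I know of no other published proof of the full theorem. The closest alternative for (ii)⇒(i) is to verify Powers' uniform clustering criterion for factoriality ([8], [2, Theorem 2.6.10]). Matsui [6] proved uniform exponential clustering between two half-chains for mixing finitely correlated states. That route also needs the spectral analysis of a transfer operator, followed by an estimate uniform over observables supported on both sides of an interval.

The present proof differs in two ways.

1. **A dimension count replaces all uniform estimates.** We show directly, without assuming clustering, that $Z$ is finite-dimensional (Lemma 1). The shift then permutes finitely many minimal central projections, and clustering forces there to be only one. In [7], finite-dimensionality of $Z$ is a consequence of the theorem.
2. **No theory of ergodic or disjoint states is needed.** The equivalence of (ii), (iii) and (iv) is read off from a limit formula for $T^{kM}$, using an invariant subspace and a variance. The limit formula itself is known [5, 7], and we include its proof.

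The pattern "finitely many atoms at infinity, which mixing reduces to one" has a classical precedent in Berbee's work on absolute regularity [1]. Here the finiteness comes from linear algebra.

Apart from basic facts about the weak operator topology, the bicommutant theorem and the Jordan normal form, we use only the following standard result, and only in Section 4.

**Schwarz inequality and multiplicative domain [3].** *A unital completely positive map $E$ satisfies $E(x^*x)\ge E(x)^*E(x)$. If equality holds for both $x$ and $x^*$, then $E(yx)=E(y)E(x)$ and $E(xy)=E(x)E(y)$ for all $y$.*

## 3. Factoriality and clustering

**Lemma 1.** *Let $r=\dim\mathfrak C$. Then $\dim Z\le r^2$.*

*Proof.* For local $A$, define a linear functional on $Z$ by $f_A(z)=\phi(Az)$. We claim that, for every finite interval $\Lambda$,
$$A\in\mathfrak B_\Lambda,\quad E_A=0\quad\Longrightarrow\quad f_A=0.\tag{3}$$

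Suppose $E_A=0$. If $X_-$ and $X_+$ are supported in finite intervals immediately to the left and right of $\Lambda$, then (1) gives
$$\phi(X_-AX_+)=\rho(E_{X_-}E_AE_{X_+}1)=0.$$
By linearity, $\phi(AX)=0$ for every local $X$ supported outside $\Lambda$.

Let $(e_{ij})$ be matrix units of $\mathfrak B_\Lambda$, and put
$$R(x)=\sum_je_{j1}\,x\,e_{1j}\qquad(x\in\mathcal N).$$
For $Y\in\mathfrak B_\Lambda$ and local $X$ supported outside $\Lambda$, we have $R(YX)=Y_{11}X$, where $Y_{11}$ is a scalar matrix entry. Hence the weakly continuous functional $x\mapsto\phi(AR(x))$ vanishes on all local elements, and therefore on $\mathcal N$. For $z\in Z$ we have $R(z)=z$. This proves (3).

Any $r^2+1$ local elements lie in a common $\mathfrak B_\Lambda$. As $\dim\operatorname{End}(\mathfrak C)=r^2$, some nontrivial linear combination $A$ of them has $E_A=0$. By (3), the vector space $W=\{f_A:A\text{ local}\}$ has dimension at most $r^2$.

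Finally, if $z\in Z$ is annihilated by $W$, then $\langle A\xi,zB\xi\rangle=f_{A^*B}(z)=0$ for all local $A,B$, so $z=0$. Thus $Z$ embeds in the dual of $W$. ∎

**Proof of (ii)⇒(i).** Let $U$ be the unitary defined by $UA\xi=\gamma(A)\xi$. Strong clustering says that $U^k$ converges weakly to the projection onto $\mathbb C\xi$.

Conjugation by $U$ preserves $Z$, so by Lemma 1 it permutes the finitely many minimal projections of $Z$. Let $p$ be one of them. Then $U^mp\xi=p\xi$ for some $m\ge1$, and hence, with weak convergence,
$$p\xi=\lim_{k\to\infty}U^{km}p\xi=\phi(p)\xi.$$
Since $p$ is central and $\xi$ is cyclic, $p$ is a scalar. So $p=1$ and $Z=\mathbb C1$. ∎

**Proof of (i)⇒(ii).** This is the standard argument. Let $B$ be local. Every weak cluster point of the bounded sequence $\gamma^k(B)$ commutes with all local elements, so it lies in $Z=\mathbb C1$. By invariance of $\phi$, it equals $\phi(B)1$. Thus $\gamma^k(B)\to\phi(B)1$ weakly, which gives (ii). ∎

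## 4. The conditions on the transfer operator

The next lemma is due to Fannes, Nachtergaele and Werner [4, 5]. It is needed even to state (iv), and we include the usual multiplicative-domain proof.

**Lemma 2.** *The space $L$ is a unital \*-subalgebra of the centre of $\mathfrak C$, and $T^M|_L=\mathrm{id}$ for some $M\ge1$. Moreover,*
$$E_A(DC)=E_A(D)\,T^n(C),\qquad E_A(CD)=T^n(C)\,E_A(D)\tag{4}$$
*for all $A\in\mathfrak B_{[1,n]}$, $D\in\mathfrak C$ and $C\in L$.*

*Proof.* Let $TC=\lambda C$ with $|\lambda|=1$. The element $T(C^*C)-C^*C$ is positive by the Schwarz inequality and is annihilated by the faithful state $\rho$, so it is zero. The same holds for $C^*$. Thus $1\otimes C$ lies in the multiplicative domain of $E$, which gives (4) for this $C$ and $n=1$. Linearity and iteration give (4) in general.

Taking $n=1$ and $A=1$ shows that $L$ is closed under products and that $T$ is multiplicative on it. Also $1\in L$, $L^*=L$ and $TL=L$. So $L$ is a unital \*-algebra and $T|_L$ is an automorphism.

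Taking $D=1$ shows that $T^nL=L$ commutes with every $E_A1$. By minimality, $L$ is central. The automorphism $T|_L$ permutes the finitely many minimal projections, which span $L$, so it has finite order. ∎

**The limit formula.** The map $T$ is a contraction, so its eigenvalues lie in the closed unit disc, and those on the circle have no nontrivial Jordan blocks. Since $T^M|_L=\mathrm{id}$, the limit
$$P=\lim_{k\to\infty}T^{kM}$$
exists and is a projection onto $L$. It satisfies $\rho\circ P=\rho$.

Let $Q\in\Pi$ and $B\in\mathfrak B_{[1,n]}$ with $M\mid n$. By (4), $T^{kM}E_BQ=(T^{kM}E_B1)Q$. Therefore $PE_BQ\in LQ=\mathbb CQ$. Applying $\rho$ identifies the scalar:
$$PE_BQ=\phi_Q(B)\,Q.\tag{5}$$

**Proof of (iii)⇔(iv).** The subspace $\mathfrak C_0$ is invariant under $T$, hence under $P$. So $L\cap\mathfrak C_0=P\mathfrak C_0$. Summing (5) over $Q$ gives
$$L\cap\mathfrak C_0=\Big\{\sum_{Q\in\Pi}\phi_Q(B)\,Q\ :\ B\in\mathfrak B_{[1,n]},\ n\ge1\Big\}.\tag{6}$$
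This space is $\mathbb C1$ exactly when the $\phi_Q$ agree on every $\mathfrak B_{[1,n]}$. By $\gamma^M$-invariance, that means they are equal. ∎

**Proof of (ii)⇔(iv).** For $A,B\in\mathfrak B_{[1,n]}$ with $M\mid n$, formula (5) gives
$$\phi_Q\big(A\gamma^{n+kM}(B)\big)=\frac{\rho(E_AT^{kM}E_BQ)}{\rho(Q)}\longrightarrow\phi_Q(A)\phi_Q(B).$$
By invariance and density, each $\phi_Q$ is strongly clustering for $\gamma^M$. So (2) yields
$$\lim_{k\to\infty}\phi\big(A\gamma^{kM}(B)\big)=\sum_Q\rho(Q)\phi_Q(A)\phi_Q(B)\qquad(A,B\in\mathfrak B).\tag{7}$$

If (ii) holds, take $A=B^*$ in (7). Together with (2), this gives
$$\sum_Q\rho(Q)\,|\phi_Q(B)-\phi(B)|^2=\sum_Q\rho(Q)|\phi_Q(B)|^2-|\phi(B)|^2=0.$$
Every $\rho(Q)$ is positive, so $\phi_Q=\phi$ for all $Q$.

If (iv) holds, the right side of (7) is $\phi(A)\phi(B)$. Replacing $B$ by $\gamma^j(B)$ for $0\le j<M$ gives (ii). ∎

This completes the proof of the theorem.

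## 5. Complements

Nothing in this section is needed for the proof above.

### General finitely correlated states

Section 3 uses only that $\phi$ is a state of the form (1). There $\mathfrak C$ may be any $r$-dimensional vector space, $1$ any vector, $\rho$ any linear functional, and $A\mapsto E_A$ any linear map $M_d\to\operatorname{End}(\mathfrak C)$. Hence Lemma 1 and (i)⇔(ii) hold, with the same proofs, for all finitely correlated states in the sense of [4], whether or not they have a completely positive realization.

### The conventions on the triple

The definition in [7] does not spell out that $E$ is unital and $\rho$ is faithful, but the paper relies on the structure theory for such triples. Neither convention can simply be dropped from the statement about (iii). Take $\mathfrak C=\mathbb C^2$ and distinct states $\psi_1,\psi_2$ on $M_d$.

- Let $E_A(c_1,c_2)=(\psi_1(A)c_1,\psi_2(A)c_2)$, with the non-faithful state $\rho(c_1,c_2)=c_1$. Then $L\cap\mathfrak C_0=\mathbb C^2$.
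- Let $\rho$ be faithful, and take the non-unital map $E_A(C)=\psi_1(A)\rho(C)e$, where $e$ is positive and non-scalar with $\rho(e)=1$. The smallest invariant subspace containing $1$ is $\mathfrak C_0=\mathbb C^2$, and $L\cap\mathfrak C_0=\mathbb Ce$.

In both cases $\phi$ is a product state, yet (iii) fails.

One may also replace faithfulness by the consequences of it that are used in [7]: $L$ is a central subalgebra, $T$ permutes $\Pi$, and every $\rho(Q)$ is positive. Our proof still applies. Indeed, $TQ$ is then a projection, so $1\otimes Q$ lies in the multiplicative domain of $E$, and (4) follows.

### The exact centre

The method also recovers the two accompanying results [7, Lemma 2.2 and Corollary 2.4]. For $Q\in\Pi$, let $\bar Q$ be the sum of all $Q'\in\Pi$ with $\phi_{Q'}=\phi_Q$, and let $\bar\Pi=\{\bar Q:Q\in\Pi\}$.

**Corollary.** *We have $L\cap\mathfrak C_0=\operatorname{span}\bar\Pi$. The relation $\phi_Q=\phi(p\,\cdot\,)/\phi(p)$ defines a bijection between the elements $\bar Q$ of $\bar\Pi$ and the minimal projections $p$ of $Z$. In particular, $Z\cong L\cap\mathfrak C_0$.*

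*Proof.* For fixed $N$, distinct $\gamma^N$-invariant states that are strongly clustering for $\gamma^N$ are linearly independent. This follows from the Dedekind–Artin argument for characters. Take a shortest nontrivial relation $\sum_ic_i\psi_i=0$, which has at least two terms. Evaluating on $A\gamma^{kN}(B)$ and letting $k\to\infty$ gives $\sum_ic_i\psi_i(B)\psi_i=0$. Choose $B$ with $\psi_1(B)\ne\psi_2(B)$ and subtract $\psi_1(B)$ times the original relation. The result is a shorter nontrivial relation, a contradiction.

In particular, the distinct $\phi_Q$ are linearly independent. By $\gamma^M$-invariance, so are their restrictions to $\bigcup_n\mathfrak B_{[1,n]}$. Now (6) gives the first assertion.

By Lemma 1, we can choose a multiple $N$ of $M$ such that $U^N$ commutes with every minimal projection $p$ of $Z$. Each $\phi(p)$ is positive because $p$ is central and $\xi$ is cyclic. The states $\omega_p=\phi(p\,\cdot\,)/\phi(p)$ are $\gamma^N$-invariant, are distinct on $\mathfrak B$ by weak density, and generate the factors $p\mathcal N$. By the proof of (i)⇒(ii), they are strongly clustering for $\gamma^N$. Applying linear independence to
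$$\sum_p\phi(p)\,\omega_p=\phi=\sum_{\bar Q\in\bar\Pi}\rho(\bar Q)\,\phi_Q$$
shows that the two families of states coincide. ∎
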